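\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\mathrm T}}

\title{A sharp spectral Tur\'an inequality involving\\ all positive eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$ with $e(G)\ge1$ edges, clique number
$\omega(G)$ and adjacency eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$.
In 2002, Nikiforov proved that $\lambda_1^2\le2(1-1/\omega(G))e(G)$.
The recently settled Bollob\'as--Nikiforov conjecture adds $\lambda_2^2$ to the
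left-hand side, and the squares of all positive eigenvalues cannot be added.
In this paper, we prove that half of each of them can:
\[
\lambda_1^2+\frac12\sum_{i\ge2,\ \lambda_i>0}\lambda_i^2
\le2\left(1-\frac1{\omega(G)}\right)e(G).
\]
The inequality extends to nonnegative edge weights. We determine the graphs
attaining equality, and we show that the constant $\frac12$ is best possible.
The inequality strengthens both Nikiforov's theorem and the Elphick--Wocjan
conjecture, recently proved by Liu, Tang and Zhang, and it gives a short new
proof of the latter.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$ of order $n$,
we write $A(G)$ for its adjacency matrix,
$\lambda_1(G)\ge\cdots\ge\lambda_n(G)$ for the eigenvalues of $A(G)$, $e(G)$ for
its size and $\omega(G)$ for its clique number. The neighbourhood of a vertex
$v$ is $N(v)$, and $G[U]$ is the subgraph induced by $U$. Real symmetric
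matrices carry the inner product $\langle M,M'\rangle=\tr(MM')$ and the
associated norm $\|M\|_F$, and $M\succeq0$ means that $M$ is positive
semidefinite. The eigenvalues of such a matrix are
$\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and $\lambda_i^+=\max\{\lambda_i,0\}$.
We write $M=M_+-M_-$ with $M_+,M_-\succeq0$ and $M_+M_-=0$, and put
$s^{\pm}(M)=\|M_\pm\|_F^2$. The numbers $s^\pm(G)=s^\pm(A(G))$ are the positive
and negative \emph{square energies} of $G$, and their sum is $2e(G)$. Define
\[
\Psi(M)=\bigl(\lambda_1^+(M)\bigr)^2+\frac12\sum_{i\ge2}\bigl(\lambda_i^+(M)\bigr)^2
=\frac{\bigl(\lambda_1^+(M)\bigr)^2+s^+(M)}2 .
\]
As in \cite{ZY}, a matrix $B=(B_{ij})$ indexed by $V(G)$ is \emph{associated with}
$G$ if it is symmetric and entrywise nonnegative, and $B_{ij}>0$ only when
$ij\in E(G)$.

How much of the spectrum of a graph is controlled by its size and its clique
number? The starting point is the spectral Tur\'an inequality of Nikiforov
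\cite{Nik02}. For its equality case, see \cite{Nik06,LN}.

\begin{theorem}[\cite{Nik02,Nik06,LN}]\label{thm:Nik}
If $G$ has at least one edge, then
\begin{equation}\label{eq:Nik}
\lambda_1^2(G)\le2\left(1-\frac1{\omega(G)}\right)e(G).
\end{equation}
Equality holds exactly when the non-isolated vertices induce a complete
bipartite graph, or a regular complete multipartite graph with at least three
parts.
\end{theorem}

In 2007, Bollob\'as and Nikiforov \cite{BN} conjectured that one more
eigenvalue fits into \eqref{eq:Nik}. Lin, Ning and Wu \cite{LNW} settled the
triangle-free case, and Coutinho, Spier and Zhang \cite{CSZ} obtained the
general bound with weaker constants. A full proof was given in 2026 by
Coutinho, Liu, Spier, Tang and Zhang.

\begin{theorem}[\cite{CLSTZ}]\label{thm:BN}
If $G$ is not complete, then
$\lambda_1^2(G)+\lambda_2^2(G)\le2\bigl(1-\frac1{\omega(G)}\bigr)e(G)$.
\end{theorem}

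Liu and Ning \cite{LN} localized \eqref{eq:Nik} by replacing $\omega(G)$, edge by
edge, with the order of a largest clique through that edge. The same refinement
of Theorem~\ref{thm:BN} was conjectured by Kannan, Kumar and Pragada and proved
by Shaik; see Zhang and Yuan \cite{ZY}, who determined the equality cases of
both Theorem~\ref{thm:BN} and its refinement.

A second line of research concerns the whole positive spectrum. Ando and Lin
\cite{AL} proved that $s^+(G)\le2(1-1/\chi(G))e(G)$, where $\chi(G)$ is the
chromatic number, and the vector chromatic number may be used instead
\cite{CSZ}. The clique number may not, since $s^+(C_7)>7$. For this reason
Elphick, Linz and Wocjan \cite{ELW} proposed to keep only the $\omega(G)$ largest
positive eigenvalues. They also recorded a conjecture of Elphick and Wocjan,
which keeps all of them but uses the order of $G$ in place of its size. That
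conjecture strengthens a theorem of Wilf \cite{Wilf}, and it was proved in 2026
by Liu, Tang and Zhang.

\begin{theorem}[\cite{LTZ}]\label{thm:LTZ}
Every graph $G$ of order $n$ satisfies
$\sqrt{s^+(G)}\le\bigl(1-\frac1{\omega(G)}\bigr)n$.
\end{theorem}

A vertex-localized form of Theorem~\ref{thm:LTZ} appears in \cite{JKPR}. Note
that Theorem~\ref{thm:BN} involves only two eigenvalues, while
Theorem~\ref{thm:LTZ} does not see the number of edges.

In this paper, we show that the whole positive spectrum fits into
\eqref{eq:Nik}, provided that the eigenvalues after the first are counted with
weight one half:
\begin{equation}\label{eq:main}
\lambda_1^2(G)+\frac12\sum_{i\ge2}\bigl(\lambda_i^+(G)\bigr)^2
\le2\left(1-\frac1{\omega(G)}\right)e(G).
\end{equation}
Theorem~\ref{thm:weighted} is the weighted form of \eqref{eq:main}, and
Theorem~\ref{thm:main} gives the equality cases. Inequality \eqref{eq:main}
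contains \eqref{eq:Nik}, and it implies Theorem~\ref{thm:LTZ} in a stronger
form; see Corollary~\ref{cor:EW}. It is stronger than Theorem~\ref{thm:BN} for
every non-complete graph with $\sum_{i\ge3}(\lambda_i^+)^2>\lambda_2^2$. The
weight $\frac12$ is optimal, because there are triangle-free graphs in which
$s^+$ accounts for almost all of $2e(G)$; see Theorem~\ref{thm:sharp}.

The proof of \eqref{eq:main} uses none of the theorems above. We take an
extremal weighting $B$ of the edges and reweight the neighbourhood of each
vertex $v$ by the $v$-th row of $B$. We then show that one of these
neighbourhoods is almost as extremal as $G$, which allows an induction on the
clique number. Testing a weighted adjacency matrix against positive
semidefinite matrices follows \cite{CSZ,CLSTZ}. The entrywise description of
$B$, the use of diagonal rescalings and the comparison of diagonal entries are
modelled on the equality analysis in \cite{ZY}. Passing to neighbourhoods is
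classical in Tur\'an theory, and it also underlies the greedy process analysed
in \cite{LTZ}. The new ingredients are the choice of weights and the estimate
in Lemma~\ref{lem:estimate}.

\section{The inequality, its equality cases and its sharpness}

We begin with a standard variational bound.

\begin{lemma}\label{lem:var}
Let $M$ be a real symmetric matrix, let $X=\mathbf y\mathbf y\T$ for a real
vector $\mathbf y$, and let $Y\succeq0$. Then
\[
\Psi(M)\ge\langle M,X+Y\rangle-\tfrac12\bigl(\|X\|_F^2+\|Y\|_F^2\bigr).
\]
\end{lemma}

\begin{proof}
We have
$2\langle M,X\rangle-\|X\|_F^2\le2\lambda_1^+(M)\|\mathbf y\|^2-\|\mathbf y\|^4
\le(\lambda_1^+(M))^2$. Since $\langle M_-,Y\rangle\ge0$, we also have
$2\langle M,Y\rangle-\|Y\|_F^2\le2\langle M_+,Y\rangle-\|Y\|_F^2\le\|M_+\|_F^2$.
Add these inequalities and divide by two.
\end{proof}

The triangle-free case is the base of our induction. It follows from a known
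trace argument; see \cite{LNW,ELW}.

\begin{lemma}\label{lem:base}
If $B\ne0$ is associated with a triangle-free graph, then
$\Psi(B)\le\frac12\|B\|_F^2$. In the case of equality, $B$ has exactly one
positive eigenvalue.
\end{lemma}

\begin{proof}
We have $\tr B^3=0$. By the Perron--Frobenius theorem, $\lambda_1=\lambda_1(B)$ is
positive and bounds all eigenvalues in absolute value. Hence
\[
\lambda_1^3\le\tr\bigl((B_+)^3\bigr)=\tr\bigl((B_-)^3\bigr)\le\lambda_1s^-(B),
\]
and so $2\Psi(B)=\lambda_1^2+s^+(B)\le s^-(B)+s^+(B)=\|B\|_F^2$. The first
inequality in the display is strict if $\lambda_2(B)>0$.
\end{proof}

For a graph $G$ with at least one edge, let
\[
\Theta(G)=\max\left\{\frac{\Psi(B)}{\|B\|_F^2}:\ B\ne0\text{ is associated with }G\right\}.
\]
The maximum exists by homogeneity and compactness, and we call a matrix
attaining it \emph{extremal}. Put $\Theta(G)=0$ if $G$ has no edges. A nonzero
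associated matrix has trace zero and therefore has a negative eigenvalue. Thus
$\Theta(G)<1$ for every $G$.

The following recursion is the key result. Its proof occupies
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:key}
Let $G$ be a graph with $\Theta(G)\ge\frac23$. Then
\[
\max_{v\in V(G)}\Theta\bigl(G[N(v)]\bigr)\ge2-\frac1{\Theta(G)}.
\]
The inequality is strict if some extremal matrix of $G$ has at least two
positive eigenvalues.
\end{theorem}

Together with Lemma~\ref{lem:base}, it yields the weighted inequality.

\begin{theorem}\label{thm:weighted}
Let $r\ge2$ and let $B\ne0$ be associated with a $K_{r+1}$-free graph $G$. Then
\[
\Psi(B)\le\left(1-\frac1r\right)\|B\|_F^2 .
\]
In the case of equality, $B$ has exactly one positive eigenvalue.
\end{theorem}

\begin{proof}
We use induction on $r$. The case $r=2$ is Lemma~\ref{lem:base}. Let $r\ge3$,
and suppose that $\Psi(B)\ge(1-\frac1r)\|B\|_F^2$. Then
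$\Theta(G)\ge1-\frac1r\ge\frac23$. Every $G[N(v)]$ is $K_r$-free, so the
induction hypothesis and Theorem~\ref{thm:key} give
\[
1-\frac1{r-1}\ge\max_v\Theta\bigl(G[N(v)]\bigr)\ge2-\frac1{\Theta(G)}
\ge2-\frac r{r-1}=1-\frac1{r-1}.
\]
All these inequalities are therefore equalities. Hence $\Theta(G)=1-\frac1r$,
the matrix $B$ is extremal, and $\Psi(B)=(1-\frac1r)\|B\|_F^2$. By the last
assertion of Theorem~\ref{thm:key}, $B$ has exactly one positive eigenvalue.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a graph with at least one edge, and let $\widetilde G$ be the
subgraph induced by its non-isolated vertices. Then \eqref{eq:main} holds; that
is,
\begin{equation}\label{eq:main2}
\lambda_1^2(G)+s^+(G)\le4\left(1-\frac1{\omega(G)}\right)e(G).
\end{equation}
Equality holds if and only if one of the following is true:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\widetilde G=K_{a,b}$ with $a,b\ge1$;
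\item $\widetilde G=K_{t,\ldots,t}$ with $t\ge1$ and at least three parts.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:weighted} with $B=A(G)$ and $r=\omega(G)$, noting that
$\|A(G)\|_F^2=2e(G)$. This gives \eqref{eq:main2}. If equality holds, then $G$ has
exactly one positive eigenvalue. Thus equality holds in \eqref{eq:Nik}, and
Theorem~\ref{thm:Nik} gives (i) or (ii). Conversely, the graphs in (i) and (ii)
have exactly one positive eigenvalue and attain equality in \eqref{eq:Nik}.
\end{proof}

We next deduce Theorem~\ref{thm:LTZ}. Part (i) below replaces $n$ by
$2e(G)/\lambda_1(G)\le n$. Part (ii) improves the bound for $s^+$ by the square of
the deficit in Tur\'an's theorem.

\begin{corollary}\label{cor:EW}
Let $G$ be a graph of order $n$ with at least one edge. Put $d=2e(G)/n$ and
$q=1-1/\omega(G)$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda_1(G)\sqrt{s^+(G)}\le2q\,e(G)$;
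\item $s^+(G)\le(qn)^2-(qn-d)^2$;
\item $s^-(G)\ge\lambda_1^2(G)-2\bigl(1-\frac2{\omega(G)}\bigr)e(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from \eqref{eq:main2} and the AM--GM inequality. Since
$\lambda_1(G)\ge d$, inequality \eqref{eq:main2} also gives
$s^+(G)\le2qnd-d^2$, which is (ii). For (iii), substitute
$s^+(G)=2e(G)-s^-(G)$ into \eqref{eq:main2}.
\end{proof}

We now turn to the constant $\frac12$. Recall that for every prime power $k$
there is a generalized quadrangle of order $(k,k^2)$. It has the following
properties; see \cite[Chapters 1 and 3]{PT}.
\begin{itemize}
\item There are $(k+1)(k^3+1)$ points and $(k^2+1)(k^3+1)$ lines. Each line
contains $k+1$ points, and each point lies on $k^2+1$ lines.
\item Two distinct points lie on at most one line, and any three pairwise
collinear points lie on a common line.
\item The collinearity graph is regular of degree $k(k^2+1)$. Its other
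eigenvalues are $k-1$, with multiplicity $k^2(k^2+1)$, and $-(k^2+1)$.
\end{itemize}
Conlon \cite{Con} built triangle-free graphs from an incidence structure by
placing a random complete bipartite graph on each line. We use the same device,
but we take all choices of sides at once, which makes the spectrum explicit.

\begin{lemma}\label{lem:construction}
For every prime power $k$ there are triangle-free graphs $\Gamma_k$ and $H_k$,
each with at least one edge, such that
\[
\frac{s^+(\Gamma_k)}{2e(\Gamma_k)}<\frac3{2k}
\qquad\text{and}\qquad
\frac{s^+(H_k)}{2e(H_k)}>1-\frac3k .
\]
\end{lemma}

\begin{proof}
Fix a generalized quadrangle of order $(k,k^2)$. The vertices of $\Gamma_k$ are
the pairs $(p,\sigma)$, where $p$ is a point and $\sigma$ assigns a sign $\pm1$ to
each line through $p$. Thus each point gives $L=2^{k^2+1}$ vertices. Join
$(p,\sigma)$ to $(p',\sigma')$ if $p$ and $p'$ are distinct points of a line
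$\ell$ and $\sigma(\ell)\ne\sigma'(\ell)$. The three points of a triangle would
lie on one line and give it three pairwise different signs. Hence $\Gamma_k$ is
triangle-free.

Let $\mathbf a_p$ be the indicator vector of the vertices with first coordinate
$p$. For $p\in\ell$, let $\mathbf f_{p,\ell}$ take the value $\sigma(\ell)$ at
$(p,\sigma)$ and vanish at the vertices with another first coordinate. All these
vectors are pairwise orthogonal and have squared norm $L$, and
\[
A(\Gamma_k)=\frac12\sum_{\ell}\ \sum_{\substack{p,p'\in\ell\\ p\ne p'}}
\bigl(\mathbf a_p\mathbf a_{p'}\T-\mathbf f_{p,\ell}\mathbf f_{p',\ell}\T\bigr),
\]
where the inner sum is over ordered pairs. Therefore $\frac2LA(\Gamma_k)$ acts
on the span of the $\mathbf a_p$ as the adjacency matrix of the collinearity
graph. For each line $\ell$, it acts on the span of the $\mathbf f_{p,\ell}$ as
$-A(K_{k+1})$, whose only positive eigenvalue is $1$, with multiplicity $k$. It
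vanishes on the orthogonal complement of these spaces. Consequently,
\begin{align*}
\frac4{L^2}\,s^+(\Gamma_k)
&=k^2(k^2+1)^2+k^2(k^2+1)(k-1)^2+k(k^2+1)(k^3+1)\\
&=k(k^2+1)(3k^3-2k^2+2k+1).
\end{align*}
The graph $\Gamma_k$ has $L(k+1)(k^3+1)$ vertices, each of degree
$\frac L2k(k^2+1)$. Hence
\[
\varepsilon:=\frac{s^+(\Gamma_k)}{2e(\Gamma_k)}
=\frac{3k^3-2k^2+2k+1}{2(k+1)(k^3+1)}<\frac3{2k}.
\]

Let $H_k$ be the graph with adjacency matrix $A(\Gamma_k)\otimes A(\Gamma_k)$. It
is triangle-free, because projection to the first coordinate is a homomorphism
to $\Gamma_k$. Its eigenvalues are the products of two eigenvalues of
$\Gamma_k$. Thus $2e(H_k)=(2e(\Gamma_k))^2$ and
$s^-(H_k)=2s^+(\Gamma_k)s^-(\Gamma_k)$. It follows that
$s^-(H_k)/2e(H_k)=2\varepsilon(1-\varepsilon)<3/k$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Inequality \eqref{eq:main} becomes false if $\frac12$ is replaced by any larger
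constant. More precisely, the closure of the set of points
\[
\left(\frac{\lambda_1^2(G)}{2e(G)},\ \frac{s^+(G)}{2e(G)}\right),
\]
where $G$ ranges over triangle-free graphs with at least one edge, is the
triangle $\{(x,y):0\le x\le y\le1-x\}$.
\end{theorem}

\begin{proof}
Let $\frac12<a\le1$. For all sufficiently large $k$,
Lemma~\ref{lem:construction} gives
\[
\lambda_1^2(H_k)+a\sum_{i\ge2}\bigl(\lambda_i^+(H_k)\bigr)^2
\ge a\,s^+(H_k)>2a\left(1-\frac3k\right)e(H_k)>e(H_k).
\]
Since $\omega(H_k)=2$, this proves the first assertion.

All the points in question lie in the triangle, by \eqref{eq:main2} and
$\lambda_1^2\le s^+$. Conversely, fix $k$ and positive numbers $a_1,a_2,a_3$ with
sum $1$. Take the disjoint union of $K_{t,t}$ with copies of $H_k$ and copies of
$\Gamma_k$. Choose the numbers of copies so that, as $t\to\infty$, the three
kinds of components contain proportions of the edges tending to $a_1,a_2,a_3$.
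For large $t$ the spectral radius is $t$, so the corresponding points tend to
\[
\left(\frac{a_1}2,\ \frac{a_1}2+a_2\frac{s^+(H_k)}{2e(H_k)}
+a_3\frac{s^+(\Gamma_k)}{2e(\Gamma_k)}\right).
\]
As $k\to\infty$, this tends to $(a_1/2,\ a_1/2+a_2)$. Such points are dense in
the triangle.
\end{proof}

Two natural refinements are not settled by our argument. We do not know whether
the weight of $\lambda_2^2$ in \eqref{eq:main} can be raised to $1$ for
non-complete graphs, which would also contain Theorem~\ref{thm:BN}. Nor do we
know whether the right-hand side of \eqref{eq:main} can be localized to the
edges with the constant $\frac12$ unchanged.

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

Put $\theta=\Theta(G)$ and $\theta'=\max_v\Theta(G[N(v)])$, and define
\[
\kappa=1-\theta,\qquad c=\frac1\theta-1 .
\]
Since $\frac23\le\theta<1$, we have
\begin{equation}\label{eq:constants}
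0<c\le\tfrac12,\qquad \kappa=c\theta,\qquad \kappa-c=-c\kappa,\qquad
1-c=2-\frac1\theta .
\end{equation}
Let $B$ be any extremal matrix of $G$, scaled so that $\lambda_1(B)=1$. We must
show that $\theta'\ge1-c$, with strict inequality if $\lambda_2(B)>0$.

We first reduce to the irreducible case. Write $B=B_1\oplus B_2$, where $B_1$ is
an irreducible block with $\lambda_1(B_1)=1$ and $B_2$ may be empty. Adding zero
rows and columns to a matrix changes neither $\Psi$ nor the norm, so
\[
\theta\|B_1\|_F^2+\theta\|B_2\|_F^2=\Psi(B)=\Psi(B_1)+\tfrac12s^+(B_2)
\le\theta\|B_1\|_F^2+\tfrac12\|B_2\|_F^2 .
\]
As $\theta>\frac12$, this forces $B_2=0$. Deleting the vertices that index $B_2$
preserves $\theta$ and does not increase $\theta'$. We may therefore assume that
$B$ is irreducible.

Let $\mathbf x$ be the positive unit vector with $B\mathbf x=\mathbf x$, and set
\[
X=\mathbf x\mathbf x\T,\qquad Y=B_+,\qquad P=Y-X,\qquad Q=B_- .
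\]
The matrices $X,P,Q$ are positive semidefinite, and the product of any two
different ones is zero. Hence
\begin{equation}\label{eq:split}
B=X+P-Q,\qquad B^2=X+P^2+Q^2,\qquad BP=P^2,\qquad P\mathbf x=Q\mathbf x=0 .
\end{equation}
Moreover, $P\ne0$ if and only if $\lambda_2(B)>0$.

We regard the numbers $x_i^2$ as a probability distribution on the vertices. For
an array $f=(f_{ij})$, write
\[
\E_jf_{ij}=\sum_jx_j^2f_{ij},\qquad \E f=\sum_{i,j}x_i^2x_j^2f_{ij},
\]
where the sums include $j=i$. For a symmetric matrix $M$, let $\widehat M$ be the
array with entries $M_{ij}/(x_ix_j)$. For symmetric $M$ and $M'$ we then have
\begin{equation}\label{eq:rules}
\E_j\widehat M_{ij}=\frac{(M\mathbf x)_i}{x_i},\qquad
\E_j\widehat M_{ij}\widehat M'_{jl}=\frac{(MM')_{il}}{x_ix_l},\qquad
\E\bigl(\widehat M\,\widehat M'\bigr)=\langle M,M'\rangle .
\end{equation}
Products and powers of \emph{arrays} are always entrywise. Powers of the
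matrices $B$, $P$ and $Q$, including those under a hat, are matrix powers.
Define the arrays
\[
b=\widehat B,\qquad z=\tfrac12\widehat P,\qquad w=1+z,\qquad g=\widehat{B^2},\qquad
h_{ij}=\begin{cases}1,&B_{ij}=0,\\0,&B_{ij}>0,\end{cases}
\]
and put $m_i=\E_jz_{ij}^2$. By \eqref{eq:split} and \eqref{eq:rules},
\begin{equation}\label{eq:g}
g_{ij}=\E_vb_{vi}b_{vj}\ge0,\qquad g=1+\widehat{P^2}+\widehat{Q^2},\qquad
(\widehat{P^2})_{ii}=4m_i .
\end{equation}
Note also that $\widehat X=1$ and $\widehat Y=1+2z$, so that
\begin{equation}\label{eq:XY}
\widehat X+\widehat Y=2w,\qquad
\tfrac12\Bigl((\widehat X)^2+(\widehat Y)^2\Bigr)=1+2z+2z^2=w^2+z^2 .
\end{equation}

Extremality determines the positive entries of $B$.

\begin{lemma}\label{lem:stationary}
We have $\theta b=(1-h)w$.
\end{lemma}

\begin{proof}
For every matrix $B'$ associated with $G$, Lemma~\ref{lem:var} gives
\[
\theta\|B'\|_F^2\ge\Psi(B')\ge\langle B',X+Y\rangle-\tfrac12\bigl(\|X\|_F^2+\|Y\|_F^2\bigr).
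\]
For $B'=B$, both ends equal $\Psi(B)$. Hence $B$ minimizes
$\theta\|B'\|_F^2-\langle B',X+Y\rangle$ among associated matrices. If
$B_{ij}>0$, the entries in positions $ij$ and $ji$ can be varied together in
both directions. Therefore $2\theta B_{ij}=X_{ij}+Y_{ij}$, that is,
$\theta b_{ij}=w_{ij}$. If $B_{ij}=0$, both sides of the claimed identity vanish.
\end{proof}

\begin{lemma}\label{lem:rows}
For every vertex $i$, we have $\E_jz_{ij}=0$ and
\begin{align}
\E_jh_{ij}w_{ij}&=\kappa,\label{eq:r1}\\
\E_jh_{ij}w_{ij}^2&=\kappa-(2\theta-1)m_i,\label{eq:r2}\\
\E_jh_{ij}&\le\kappa+2\theta m_i,\label{eq:r3}\\
g_{ii}-1&=c+2(1+c)m_i.\label{eq:r4}
\end{align}
\end{lemma}

\begin{proof}
From $B\mathbf x=\mathbf x$ and $P\mathbf x=0$ we get $\E_jb_{ij}=1$ and
$\E_jz_{ij}=0$. Thus $\E_jw_{ij}=1$ and $\E_jw_{ij}^2=1+m_i$. Comparing the $i$-th
diagonal entries in $BP=P^2$ gives $\E_jb_{ij}z_{ij}=2m_i$, so
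\[
\E_jb_{ij}w_{ij}=1+2m_i .
\]
By Lemma~\ref{lem:stationary}, $hw=w-\theta b$. Averaging over $j$ gives
\eqref{eq:r1}. Multiplying by $w$ before averaging gives
$\E_jh_{ij}w_{ij}^2=1+m_i-\theta(1+2m_i)$, which is \eqref{eq:r2}. Since
$1=z^2+2w-w^2$, we obtain
\[
\E_jh_{ij}\le m_i+2\kappa-\bigl(\kappa-(2\theta-1)m_i\bigr)=\kappa+2\theta m_i .
\]
Finally, Lemma~\ref{lem:stationary} shows that $\theta b^2=bw$. Hence
$g_{ii}=\E_jb_{ij}^2=(1+c)(1+2m_i)$, which is \eqref{eq:r4}.
\end{proof}

We now pass to the neighbourhoods. Define
\[
\alpha=\E\bigl(gb^2\bigr),\qquad \beta=\E\bigl(g(w^2+z^2)\bigr).
\]
Then $\alpha\ge0$. Also $\beta>0$, because $g\ge0$, $g_{ii}\ge1$ and
$w^2+z^2\ge\frac12$.

\begin{lemma}\label{lem:nbhd}
We have $\theta^2\alpha\le\theta'\beta$.
\end{lemma}

\begin{proof}
For a vertex $v$, let $D_v$ be the diagonal matrix whose $i$-th diagonal entry
is $\sqrt{b_{vi}}$, and put
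\[
B_v=D_vBD_v,\qquad X_v=D_vXD_v,\qquad Y_v=D_vYD_v .
\]
The matrix $B_v$ is nonnegative and is supported on the edges of $G[N(v)]$.
Hence $\Psi(B_v)\le\theta'\|B_v\|_F^2$. For $t\ge0$, apply Lemma~\ref{lem:var} to
$B_v$ with $tX_v$ and $tY_v$. This gives
\begin{equation}\label{eq:test}
\theta'\|B_v\|_F^2\ge t\langle B_v,X_v+Y_v\rangle
-\frac{t^2}2\bigl(\|X_v\|_F^2+\|Y_v\|_F^2\bigr).
\end{equation}
Conjugation by $D_v$ multiplies the $(i,j)$ entry by $\sqrt{b_{vi}b_{vj}}$. By
\eqref{eq:g}, \eqref{eq:XY} and the identity $bw=\theta b^2$, it follows that
\[
\E_v\|B_v\|_F^2=\alpha,\qquad
\E_v\langle B_v,X_v+Y_v\rangle=2\,\E(gbw)=2\theta\alpha,\qquad
\tfrac12\E_v\bigl(\|X_v\|_F^2+\|Y_v\|_F^2\bigr)=\beta .
\]
Averaging \eqref{eq:test} over $v$ therefore yields
$\theta'\alpha\ge2t\theta\alpha-t^2\beta$. With $t=\theta\alpha/\beta$, this reads
$\theta'\alpha\ge\theta^2\alpha^2/\beta$. The lemma follows if $\alpha>0$, and it
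is trivial if $\alpha=0$.
\end{proof}

It remains to bound $\theta^2\alpha$ from below.

\begin{lemma}\label{lem:estimate}
We have $\theta^2\alpha\ge(1-c)\beta+4\kappa c^2\,\E_im_i^2$.
\end{lemma}

\begin{proof}
Define the symmetric arrays
\[
C=hw^2+(1-2c)z^2,\qquad f=C-2cz-c .
\]
Since $c\le\frac12$, all entries of $C$ are nonnegative. By
Lemma~\ref{lem:stationary} and \eqref{eq:XY},
\[
(1-c)(w^2+z^2)-\theta^2b^2=hw^2+z^2-c(1+2z+2z^2)=f .
\]
Using \eqref{eq:g}, we obtain
\begin{equation}\label{eq:three}
(1-c)\beta-\theta^2\alpha=\E(gf)
=\E f+\E\bigl(\widehat{Q^2}f\bigr)+\E\bigl(\widehat{P^2}f\bigr).
\end{equation}
We estimate the three terms separately.

By \eqref{eq:r2} and \eqref{eq:constants}, the row averages of $C$ are
\begin{equation}\label{eq:rho}
\rho_i:=\E_jC_{ij}=\kappa-(2\theta-1)m_i+(1-2c)m_i
=\kappa+2(\kappa-c)m_i=\kappa(1-2cm_i).
\end{equation}
As $\E z=0$, the first term is
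\begin{equation}\label{eq:first}
\E f=\E_i\rho_i-c=-\kappa c\,\E_i(1+2m_i).
\end{equation}

For the other two terms we use the following observation. If $R\succeq0$, then
$\widehat R$ is also positive semidefinite, so
$|\widehat R_{ij}|\le\frac12(\widehat R_{ii}+\widehat R_{jj})$. Hence every symmetric
array $u$ satisfies
\begin{equation}\label{eq:diag}
\E\bigl(\widehat Ru\bigr)\le\E_i\bigl(\widehat R_{ii}\,\E_j|u_{ij}|\bigr).
\end{equation}

\begin{claim}\label{cl:Q}
$\E\bigl(\widehat{Q^2}f\bigr)\le\E_i\bigl((\widehat{Q^2})_{ii}\,\rho_i\bigr)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:Q}]
By \eqref{eq:split} and \eqref{eq:rules}, we have
$\E\widehat{Q^2}=\mathbf x\T Q^2\mathbf x=0$ and
$\E(\widehat{Q^2}z)=\frac12\langle Q^2,P\rangle=0$. Thus
$\E(\widehat{Q^2}f)=\E(\widehat{Q^2}C)$. Now apply \eqref{eq:diag} with $R=Q^2$ and
$u=C\ge0$.
\end{proof}

The same estimate for $P^2$ would be too weak. We improve it by subtracting a
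multiple of $hw$, which correlates negatively with $P^2$.

\begin{claim}\label{cl:P}
$\displaystyle\E\bigl(\widehat{P^2}f\bigr)
\le\E_i\left[4m_i\left(\rho_i-\frac\kappa2+\frac{c^2}2(\kappa+2\theta m_i)\right)\right]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:P}]
By \eqref{eq:split} and \eqref{eq:rules},
\[
\E\widehat{P^2}=0,\qquad
\E\bigl(\widehat{P^2}z\bigr)=\tfrac12\tr P^3,\qquad
\E\bigl(\widehat{P^2}b\bigr)=\tr P^3 .
\]
Since $hw=1+z-\theta b$, it follows that
$\E(\widehat{P^2}hw)=(\frac12-\theta)\tr P^3$. Put $u=C-\frac12hw$, so that
$f=u+\frac12hw-2cz-c$. As $\tr P^3\ge0$ and $\theta>\frac12$, we get
\begin{equation}\label{eq:Pu}
\E\bigl(\widehat{P^2}f\bigr)
=\E\bigl(\widehat{P^2}u\bigr)-\left(\frac{2\theta-1}4+c\right)\tr P^3
\le\E\bigl(\widehat{P^2}u\bigr).
\end{equation}

We next show that $u\ge-\frac{c^2}4h$ entrywise. Where $h=0$, we have
$u=(1-2c)z^2\ge0$. Where $h=1$, substituting $z=w-1$ gives
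\[
u+\frac{c^2}4=2(1-c)w^2-\left(\frac52-4c\right)w+1-2c+\frac{c^2}4 .
\]
This quadratic in $w$ has a positive leading coefficient, and its discriminant
is
\[
2c^3-2c^2+4c-\frac74=-\frac14(1-2c)(4c^2-2c+7)\le0 .
\]
So it is nonnegative for all real $w$, as required.

It follows that $|u|\le u+\frac{c^2}2h$. By \eqref{eq:rho}, \eqref{eq:r1} and
\eqref{eq:r3},
\[
\E_j|u_{ij}|\le\rho_i-\frac\kappa2+\frac{c^2}2(\kappa+2\theta m_i).
\]
The claim now follows from \eqref{eq:Pu} and from \eqref{eq:diag} with $R=P^2$,
since $(\widehat{P^2})_{ii}=4m_i$.
\end{proof}

By \eqref{eq:g} and \eqref{eq:r4}, we have
$(\widehat{Q^2})_{ii}+4m_i=c+2(1+c)m_i$. Substitute \eqref{eq:first} and the two
claims into \eqref{eq:three}, and use \eqref{eq:rho} and $c\theta=\kappa$. This
gives
\[
(1-c)\beta-\theta^2\alpha\le\kappa\,\E_i\varphi(m_i),
\]
where
\[
\varphi(m)=-c(1+2m)+\bigl(c+2(1+c)m\bigr)(1-2cm)-2m+2c^2m+4cm^2 .
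\]
The product in the middle equals $c+2(1+c-c^2)m-4c(1+c)m^2$. Hence the constant
and linear terms cancel, and $\varphi(m)=-4c^2m^2$. This proves
Lemma~\ref{lem:estimate}.
\end{proof}

Combining Lemmas~\ref{lem:nbhd} and~\ref{lem:estimate} and dividing by
$\beta>0$, we obtain
\[
\theta'\ge1-c+\frac{4\kappa c^2}{\beta}\,\E_im_i^2\ge1-c=2-\frac1\theta .
\]
If $\lambda_2(B)>0$, then $P\ne0$. Thus $m_i>0$ for some $i$, and the second
inequality is strict. Theorem~\ref{thm:key} is proved. \qed

\end{document}
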